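\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\re}{Re}

\title{\bf Condensation temperature of Cooper pairs inside a pseudogap:
an exact solution near two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve a family of self-consistent T-matrix equations in $2+\varepsilon$
dimensions, exactly as $\varepsilon\to0$. The family runs from the $G_0G$
scheme ($y=0$) to the fully dressed $GG$ scheme ($y=1$) and sums all
diagrams of a gas with infinitely many flavors. In the pseudogap regime
$T_c\ll\Delta\ll\epsilon_F$, pairs condense at
$T_c=2T_B\artanh(\sqrt y)/\sqrt y$, where $T_B$ is the condensation
temperature of the ideal Bose gas. At $y=1$ we obtain
$T_c=T_B\ln(0.69\,\Delta/T_c)$, which replaces the earlier value
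$\frac23T_B$.
\end{abstract}

\section{Motivation}

Can the transition temperature of a superconductor with a large Fermi
surface be set by the carrier density alone? Tchernyshyov and Uemura
\cite{TU} argued that it can in $d=2+\varepsilon$ dimensions, if a
pseudogap $\Delta$ opens well above $T_c$. From the self-consistent
T-matrix they obtained $T_c=\frac23T_B$, where ($\hbar=k_B=1$)
\begin{equation}
T_B=\frac{\varepsilon\pi n}{4m}=\frac{\varepsilon\,\epsilon_F}{4}
\end{equation}
refers to free bosons of density $n/2$ and mass $2m$.

That calculation \cite{T97} makes two assumptions. The momentum and
frequency of a pair are dropped from the fermion self-energy, and the
states remaining inside the pseudogap are taken not to affect the pair
spectrum. The later solutions of the full $GG$ equations known to us are
numerical \cite{GG}. The $G_0G$ scheme, which dresses only one line of the
ladder, is usually solved by adopting the first assumption
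\cite{CKJL,WCL}. The bound $T_c\le\epsilon_F/8$ \cite{HVR} concerns the
Kosterlitz--Thouless transition and does not settle the question.

We make neither assumption. We prove that the first becomes exact as
$\varepsilon\to0$ and show that the second fails in the $GG$ theory. We
then find $T_c$ for both schemes and for a continuous family between them.

\section{Ladder diagrams... For which system?}

Take $N$ flavors of spin-up fermions and $N/y$ flavors of spin-down
fermions, $0<y\le1$, all with the same Fermi surface. Let $n/2$ be the
density of one flavor. The fermions attract in $N$ pair channels:
\begin{equation}
H_{\rm int}=-g\sum_{\alpha=1}^N\int d^dx\,B^\dagger_\alpha B_\alpha,
\qquad
B_\alpha=\sum_{ij}\Gamma^\alpha_{ij}\,\psi_{\dn j}\psi_{\up i}.
\end{equation}
The $\Gamma^\alpha_{ij}$ are independent complex Gaussian numbers of
variance $y/N^2$, uniform in space. This device is borrowed from the
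large-$N$ theory of critical Fermi surfaces \cite{EGPS}.

A connected vacuum diagram of order $g^k$ has $2k$ vertices, and three
kinds of lines meet at each of them. Averaging over $\Gamma$ gives a factor
$(y/N^2)^k$, and each closed flavor loop gives a factor of order $N$. There
are at most $2k+1$ loops. The maximum is reached only by the ``melonic''
diagrams, built by repeatedly inserting the one-loop self-energy into any
of the three lines \cite{Gurau}. These are the diagrams of the
self-consistent T-matrix, which is therefore exact at $N=\infty$, order by
order in $g$. The flavor sums give weight 1 to the pair bubble, 1 to the
spin-up self-energy and $y$ to the spin-down self-energy. Thus $y=1$ is the
$GG$ theory and the limit $y=0$ is the $G_0G$ theory.

As usual for $\Delta\ll\epsilon_F$, we linearize the fermion energy $\xi$
at the Fermi surface. A pair of momentum $q$ then shifts $\xi$ by
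$\delta=p\cos\theta$, where $p=v_Fq$. Brackets $\langle\dots\rangle$ denote
the average over $\theta\in[0,\pi]$ with weight $\sin^\varepsilon\theta$.
We keep pairs whose $p$ and Matsubara frequency $|\Omega|$ lie below a
cutoff $\Lambda$, which will drop out. The coupling $g$ is traded for the
BCS transition temperature $T_0$. With
\[
u=iG_\up(\xi,\omega),\quad w=-iG_\dn(\xi,-\omega),\quad
z=\omega+i\xi,\quad \bar z=\omega-i\xi,
\]
where $\omega$ is a fermionic Matsubara frequency, the Dyson equations read
\begin{gather}
\frac1u=z+a_\up,\qquad \frac1w=\bar z+a_\dn,\qquad
a_\up=Kw,\qquad a_\dn=yKu,\label{dyson}\\
(Kf)(\xi,\omega)=\frac{T}{(2\epsilon_F)^{1+\varepsilon}}
\sum_{|\Omega|\le\Lambda}\int_0^\Lambda\!dp\,p^{1+\varepsilon}D(p,\Omega)
\,\langle f(\xi-\delta,\omega-\Omega)\rangle .\label{K}
\end{gather}
The pair propagator $D$ is minus the T-matrix times the bare density of
states. It is real and even in $\Omega$, and it obeys
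\begin{align}
D^{-1}(p,\Omega)&=r+\Pi(p,\Omega),\label{D}\\
r&=\ln\frac T{T_0}+T\sum_\omega\int d\xi
\left(\frac1{|z|^2}-uw\right),\label{r}\\
\Pi(p,\Omega)&=T\sum_\omega\int d\xi\;u(\xi,\omega)
\big\langle w(\xi,\omega)-w(\xi-\delta,\omega-\Omega)\big\rangle .
\label{Pi}
\end{align}
Pairs condense when $r=0$.

It is convenient to write $\Pi(p,0)=p^2A(p)$. Since $\delta$ is distributed
symmetrically,
\begin{equation}
A(p)=\frac{T}{2p^2}\sum_\omega\int d\xi\,
\big\langle[u(\xi)-u(\xi-\delta)][w(\xi)-w(\xi-\delta)]\big\rangle .
\label{A}
\end{equation}
In particular $A(0)=S/2d$, where
\begin{equation}
S=T\sum_\omega\int d\xi\;\partial_\xi u\,\partial_\xi w
\label{S}
\end{equation}
is the stiffness of the pairing field.

\section{Frozen pairing field}

Suppose first that the pairs carry no momentum or frequency, so that $K$ is
multiplication by a number $W\equiv\Delta^2$. The solution of
(\ref{dyson}) with $\sgn\omega\,\re u>0$ is
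\begin{equation}
u=\frac{1-P}{z},\qquad w=\frac{1-yP}{\bar z},\qquad
\frac{|z|^2}{W}=\frac{(1-P)(1-yP)}{P},
\label{frozen}
\end{equation}
where $P=Wuw$ lies in $(0,1)$. This is the quadratic equation of Marchenko
and Pastur \cite{MP}. Hence $u$ and $w$ are averages of BCS propagators
over the squared gap $s$:
\begin{equation}
u=\int\frac{\bar z\,d\nu_\up(s)}{|z|^2+s},\qquad
w=\int\frac{z\,d\nu_\dn(s)}{|z|^2+s}.
\label{mix}
\end{equation}
Here $\nu_\dn=y\nu_\up+(1-y)\delta_0$, with $\delta_0$ a unit mass at
$s=0$, and
\[
d\nu_\up=\frac{\sqrt{(\Delta_+^2-s)(s-\Delta_-^2)}}{2\pi yWs}\,ds,
\qquad \Delta_\pm=\Delta(1\pm\sqrt y).
\]
At $y=0$ the spin-up gap is sharp, as in Ref.~\cite{CKJL}. At $y=1$ the
gaps extend down to zero, which produces the linear density of states
found in Refs.~\cite{TU,T97}.

Let $r_0(W)$ be the value of (\ref{r}) for this solution. Since $P$ grows
with $W$, the product $uw=(1-P)(1-yP)/|z|^2$ decreases, and $r_0'(W)>0$.
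Moreover, $r_0$ runs from $\ln(T/T_0)$ to $+\infty$. For each $T<T_0$ it
therefore has a unique zero $W(T)$. We write $S(T)$ for the stiffness at
that zero.

We shall need to know that the pairs are stable. For gaps $s_1,s_2$ and
frequencies $\omega_1=\omega$, $\omega_2=\omega-\Omega$, put
$E_j=(\omega_j^2+s_j)^{1/2}$. Contour integration gives
\begin{equation}
\int d\xi\;u\,\langle w(\xi-\delta,\omega-\Omega)\rangle
=\pi\iint d\nu_\up d\nu_\dn
\Big(1+\frac{\omega_1\omega_2}{E_1E_2}\Big)
\Big\langle\frac{E_1+E_2}{(E_1+E_2)^2+\delta^2}\Big\rangle .
\label{bubble}
\end{equation}
The first factor of the integrand is non-negative, and it is at least 1
when $\Omega=0$. Hence $A(p)>0$ and $\Pi(p,\Omega)\ge\Pi(0,\Omega)$. For
$\Omega\ne0$,
\[
\Pi(0,\Omega)=\int d\xi\int_0^{1/T}\!d\tau\,(1-\cos\Omega\tau)\,
G_\up(\xi,\tau)G_\dn(\xi,\tau)>0,
\]
because every BCS propagator is negative for $0<\tau<1/T$. Expanding
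(\ref{bubble}) in $\delta$ at $\Omega=0$ also yields
\begin{equation}
S=2\pi T\sum_\omega\iint d\nu_\up d\nu_\dn\,
\frac{1+\omega^2/E_1E_2}{(E_1+E_2)^3}.
\label{Smix}
\end{equation}

\section{Are the pairs slow enough?}

We now return to the full equations and prove the following statement.
Energies are measured in units of $T_0$.

\medskip
{\em Fix $y\in[0,1]$, $\Lambda>0$, $0<T<T_0$ and $0\le\lambda<1$. For every
sufficiently small $\varepsilon$ there is a Fermi energy at which
Eqs.~(\ref{dyson})--(\ref{Pi}) have a solution with $D>0$ and
$r=\lambda^{2/\varepsilon}$. Its self-energies differ by $O(\varepsilon)$,
uniformly in $\xi$ and $\omega$, from those of the frozen field with
$W=W(T)$. The Fermi energy satisfies}
\begin{equation}
T_B=\frac{\varepsilon\,\epsilon_F}{4}
=(1-\lambda)\,\frac{T}{2W(T)S(T)}
+O\Big(\varepsilon\ln\frac1\varepsilon\Big).
\label{main}
\end{equation}

The value $\lambda=0$ is the transition. Positive $\lambda$ describes the
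normal state, which has the same gap $\sqrt{W(T)}$ but no condensate. For
the proof, choose $0<W_1<W(T)<W_2$.

\medskip\noindent{\bf Fermions in a given pair field.}
Let $D\ge0$ be prescribed and even in $\Omega$. Split $K=K_0+K_1$, where
$K_0$ is the term $\Omega=0$. The operator $K_0$ integrates over shifts
$\delta$ against a positive measure. Call its total mass $W$, and assume
$W\le W_2$. Let $\kappa$ be the first absolute moment of this measure plus
the total mass of $K_1$. Assume that the latter mass is at most
$(\pi T/4)^2$.

Consider bounded functions $a=(a_\up,a_\dn)$, analytic in the strip
$|{\rm Im}\,\xi|<\pi T/4$, with the supremum norm. Let $U$ be the convex
domain
\[
\sup|a_\sigma|<R\equiv\frac{4W_2}{\pi T}+\frac{\pi T}2,\qquad
\inf\,(\sgn\omega\,\re a_\sigma)>-\frac{\pi T}2 .
\]
For $a\in U$ we have $\sgn\omega\,\re(z+a_\up)\ge|\omega|/4$. Therefore
$\sgn\omega\,\re u>0$ and $|u|\le4/|\omega|$, and likewise for $w$. The
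operator $K_0$ does not change the frequency, so it preserves the sign of
the real part. The terms $K_1u$ and $K_1w$ are at most $\pi T/4$ in
modulus. Thus the holomorphic map $\Phi(a)=(Kw,yKu)$ sends $U$ into the set
$U'$ of points of $U$ at distance at least $\pi T/4$ from the boundary.

By the Earle--Hamilton theorem \cite{EH}, such a map is a strict
contraction in the invariant metric of $U$. On $U'$ this metric is
equivalent to the norm, and all constants depend only on the margin and on
the diameter of $U$. (This way of treating Dyson equations is due to
Ref.~\cite{HRS}.) So $\Phi$ has a unique fixed point $a$, and
\begin{equation}
\|a-a'\|\le C\,\|\Phi(a')-a'\|\qquad\text{for all }a'\in U'.
\label{stab}
\end{equation}

Take for $a'$ the frozen solution, whose propagators we denote by
$u_W,w_W$. By (\ref{mix}) they have bounded derivatives in the strip, so
$(K-W)u_W$ and $(K-W)w_W$ are $O(\kappa)$. Hence
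\begin{equation}
\|a-a'\|=O(\kappa).
\label{close}
\end{equation}
By uniqueness, $u$ and $w$ inherit the symmetries
$f(-\xi,\omega)=f(\xi,\omega)^*$ and $f(-\xi,-\omega)=-f(\xi,\omega)$ at
real $\xi$. These make $r$ and $\Pi$ real, and $\Pi$ even in $\Omega$.

\medskip\noindent{\bf The pair bubble.}
Since $|z+a_\up|\ge\max(|\omega|/4,\,|z|-R)$, we have in the strip
\[
u=O(|z|^{-1}),\qquad u-1/z=O(|z|^{-2}),\qquad u-u_W=O(\kappa|z|^{-2}),
\]
and similarly for $w$. By Cauchy's formula, the last two bounds also hold
for the first two $\xi$-derivatives on the real axis. Insert these bounds
in (\ref{r}), (\ref{Pi}) and (\ref{A}), and use the convergence of
$T\sum_\omega\int d\xi\,|z|^{-3}$. Two facts follow. First, $r$, $A(p)$ and
$\Pi(p,\Omega)$ differ from their frozen values by $O(\kappa)$. Second,
$A$ and $\Pi$ are Lipschitz in $p$, with a constant $L$ that depends only
on $W_2$, $T$ and $\Lambda$.

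\medskip\noindent{\bf Self-consistency.}
By the previous section and compactness, the frozen values of $A(p)$ and
$\Pi(p,\Omega\ne0)$ lie between two positive constants $c_1$ and $c_2$,
for all $W\in[W_1,W_2]$, $\varepsilon\le1$ and $p,|\Omega|\le\Lambda$.
Let $\mathcal C$ be the set of trial data
$\{W,A(p),\Pi(p,\Omega\ne0)\}$, even in $\Omega$, in which $W\in[W_1,W_2]$
and the functions have Lipschitz constant $L$ and values in $[c_1/2,2c_2]$.
This set is convex and compact.

Given such data, put $D^{-1}=\lambda^{2/\varepsilon}+\Pi$ and
\begin{equation}
I=\int_0^\Lambda\frac{p^{1+\varepsilon}\,dp}
{\lambda^{2/\varepsilon}+p^2A(p)}
=\frac{1-\lambda}{\varepsilon A(0)}+O(1).
\label{I}
\end{equation}
The estimate holds because replacing $A(p)$ by $A(0)$ costs $O(1)$, while
$\int_0^\Lambda p^{1+\varepsilon}dp/(p^2+b^2)
=(\Lambda^\varepsilon-b^\varepsilon)/\varepsilon+O(1)$ for
$0\le b\le\Lambda$. Choose $\epsilon_F$ so that $K_0$ has mass $W$:
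\begin{equation}
(2\epsilon_F)^{1+\varepsilon}=TI/W.
\label{EF}
\end{equation}
The prefactor in (\ref{K}) is then $W/I=O(\varepsilon)$. The integrals
defining $\kappa$ have no infrared divergence, so $\kappa=O(\varepsilon)$.

Now solve the Dyson equations and compute new functions $A$ and $\Pi$.
Compute also the mismatch
\[
\eta=r-\lambda^{2/\varepsilon}=r_0(W)+O(\varepsilon),
\]
with $r$ taken from (\ref{r}). Let the new $W$ be the point of $[W_1,W_2]$
nearest to $W-\eta$. For small $\varepsilon$ the new data lie in
$\mathcal C$. They depend continuously on the old data, by (\ref{stab}).
Schauder's theorem provides a fixed point.

At this fixed point $\eta>0$ would force $W=W_1$, where $\eta<0$. Likewise
$\eta<0$ would force $W=W_2$, where $\eta>0$. Hence $\eta=0$, and all of
(\ref{dyson})--(\ref{Pi}) are satisfied. It follows that
$W=W(T)+O(\varepsilon)$ and $A(0)=S(T)/4+O(\varepsilon)$. Equations
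(\ref{close}), (\ref{I}) and (\ref{EF}) complete the proof.

\medskip
The limit does not depend on this construction. Consider any family of
solutions with $r=\lambda^{2/\varepsilon}$, $D>0$ and the causal sign
$\sgn\omega\,\re a_\sigma\ge0$, in which $W$, $A$, $1/A$ and
$D(p,\Omega\ne0)$ stay bounded. Then again $\kappa=O(\varepsilon)$. The
Earle--Hamilton argument on the real axis identifies $a$ with the fixed
point found above, and (\ref{main}) follows as before.

The proof also covers the transition in a stack of two-dimensional layers
coupled by pair tunneling. There $D^{-1}$ acquires a term $J(1-\cos q_z)$.
At $r=0$ the propagator entering $K$ is its average over $q_z$, namely
$[\Pi(\Pi+2J)]^{-1/2}\le1/\Pi$. Equation (\ref{I}) becomes
$I=\ln(1/J)/2A(0)+O(1)$, and (\ref{EF}) becomes $2\epsilon_F=TI/W$. All
results for $T_c$ hold with $\varepsilon=2/\ln(1/J)$.

\section{Condensation in $2+\varepsilon$ dimensions}

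As $\varepsilon\to0$ at fixed $T_B/T_0$, the phase boundary is thus
\begin{equation}
T_c=2T_B\,W(T_c)\,S(T_c).
\label{Tc}
\end{equation}
In this limit $\Delta/\epsilon_F=O(\varepsilon)$, so the system remains
fermionic. For $T_B\gg T_0$, expansion in $W$ gives
$r_0\simeq\ln(T/T_0)+(1+y)WS$. The BCS temperature is then only slightly
reduced, to $T_c\simeq T_0[1-(1+y)T_0/2T_B]$. The pseudogap regime is the
opposite case $T_B\ll T_0$. Since $T/WS$ is continuous and positive for
$0<T<T_0$ and diverges at $T_0$, every root of (\ref{Tc}) then has
$T_c\ll T_0$. It remains to find $W$ and $S$ at low temperature.

\medskip\noindent{\bf The gap.}
Add and subtract $1/(|z|^2+W)$ in (\ref{r}). As $T\to0$, the BCS part tends
to $\ln(\Delta/\Delta_0)$, where $\Delta_0=\pi e^{-\gamma}T_0$ and $\gamma$
is Euler's constant. By (\ref{frozen}), $d|z|^2=W(y-P^{-2})\,dP$, so the
remainder tends to
\[
\frac12\int_0^\infty d|z|^2\Big(\frac1{|z|^2+W}-\frac PW\Big)=\frac y4 .
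\]
Hence $\Delta\to e^{-y/4}\Delta_0$.

\medskip\noindent{\bf The stiffness.}
Write $z=\rho e^{i\phi}$, $u=f_\up(\rho)e^{-i\phi}$ and
$w=f_\dn(\rho)e^{i\phi}$. The angular mean of
$F=\partial_\xi u\,\partial_\xi w$ is
$\frac12(f_\up'f_\dn'+f_\up f_\dn/\rho^2)$. From (\ref{frozen}),
$f_\up f_\dn=P/W$ and
\[
\frac{d\ln(f_\up f_\dn)}{d\ln\rho}=-\frac{2(1-P)(1-yP)}{1-yP^2},\qquad
\frac{d\ln(f_\up/f_\dn)}{d\ln\rho}=\frac{2(1-y)P}{1-yP^2}.
\]
These relations give
\[
\rho^2f_\up'f_\dn'+f_\up f_\dn
=\frac{2P(1-P)(1-yP)(1+yP^2)}{W(1-yP^2)^2}.
\]
Changing the variable from $\rho$ to $P$, we find for any $X>0$
\begin{equation}
\frac W{2\pi}\int_{\rho>X}F\,d\omega\,d\xi
=\frac12\int_0^{P(X)}\frac{1+yP^2}{1-yP^2}\,dP .
\label{polar}
\end{equation}
In (\ref{S}), however, the $\xi$-integral is done first. We need the region
$|\omega|>X$ rather than $\rho>X$, and must subtract the contribution of
the band $B=\{|\omega|<X,\ \rho>X\}$. Because $F$ is singular at the
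origin, this contribution survives as $X\to0$.

Let $y<1$. Then $E_1\ge\Delta_->0$ in (\ref{Smix}), and the frequency sum
tends to an integral as $T\to0$. Near the origin
$u\simeq\bar z/[W(1-y)]$ and $w\simeq(1-y)/\bar z$, so that
$WF=1/\bar z^2+O(1)$. The integral of $1/\bar z^2$ over $B$ is $-\pi$, and
the remainder vanishes with $X$. Subtracting from (\ref{polar}), we obtain
\begin{equation}
WS\;\to\;\Big(\frac{\artanh\sqrt y}{\sqrt y}-\frac12\Big)+\frac12
=\frac{\artanh\sqrt y}{\sqrt y}.
\label{WS}
\end{equation}

Let $y=1$. Now $f_\up(0)=f_\dn(0)=1/\Delta$, so $u$ has a phase vortex at
the origin and $WF=\omega^2/\rho^4+O(1/\rho\Delta)$. Take $T\to0$ and then
$X\to0$. The sum over $|\omega|>X$ becomes an integral, and $WS$ consists
of three pieces, up to terms that vanish in the limit:
\begin{itemize}
\item Since $1-P(X)\simeq X/\Delta$, Eq.~(\ref{polar}) gives
$\frac12[\ln(2\Delta/X)-1]$.
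\item Removing $B$ gives
$\frac1{2\pi}\int_0^{2\pi}d\phi\,\cos^2\!\phi\,\ln|\cos\phi|
=-\frac12(\ln2-\frac12)$.
\item The frequencies below $X$ give
$\frac{\pi T}2\sum_{|\omega|<X}|\omega|^{-1}=\frac12\ln(2e^\gamma X/\pi T)$.
\end{itemize}
The auxiliary scale $X$ cancels, leaving
\begin{equation}
2WS=\ln\frac{2e^\gamma\Delta}{\pi T}-\frac12+o(1).
\label{WSlog}
\end{equation}

The logarithm comes from the small gaps in (\ref{Smix}). If both
$\nu_\up$ and $\nu_\dn$ are replaced by a sharp gap, that equation gives
$WS=\frac13$ at $T=0$, and (\ref{Tc}) returns the value $\frac23T_B$ of
Ref.~\cite{TU}. A sharp gap does not solve the $GG$ equations, however. The
states inside the pseudogap, few as they are, dominate the stiffness.

\medskip\noindent{\bf The condensation temperature.}
Our results refer to Eqs.~(\ref{dyson})--(\ref{Pi}), with $\varepsilon\to0$
taken before $T_c/\Delta\to0$. We make no claim about a single flavor,
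where crossing diagrams and vortices matter. In the pseudogap regime,
Eqs.~(\ref{Tc}) and (\ref{WS}) give
\begin{equation}
\boxed{\;T_c=2T_B\,\frac{\artanh\sqrt y}{\sqrt y}
=\frac{\varepsilon\pi n}{4m\sqrt y}\,\ln\frac{\Delta_+}{\Delta_-}\;}
\qquad(y<1).
\end{equation}
This is a Bose-like temperature in a degenerate Fermi gas. It is
proportional to $n/m$ and independent of the strength of the attraction.
In the $G_0G$ theory it equals $2T_B$.

In the fully self-consistent theory the lower gap edge closes and the
temperature takes its place. Equation (\ref{WSlog}) gives
\begin{equation}
\boxed{\;T_c=T_B\Big[\ln\frac{2T_0}{T_c}-\frac34+o(1)\Big]
\simeq\frac{\varepsilon\pi n}{4m}\,\ln\frac{0.69\,\Delta}{T_c}\;}
\qquad(y=1).
\end{equation}
The ratio $T_c/T_B$ thus grows without bound as one goes deeper into the
pseudogap regime.

\end{document}
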